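# A dispersive limit on the mass reach of the Higgs golden ratio

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ratio $D_{\gamma\gamma}$ of the Higgs signal strengths into two photons and four leptons is known to probe multi-TeV particles in specific models. We determine how heavy new physics can be, whatever its spin, charges and couplings, if it shifts this ratio through the $H\gamma\gamma$ contact interaction. The same interaction induces $\gamma^*\to\gamma HH$ and $\gamma Z_LZ_L$, and we show that the projected amplitude has no left-hand cut. This leads to an inequality, with an optimal constant, between the shift of $D_{\gamma\gamma}$, the lowest new threshold $\Lambda$ and a mean value $\bar R$ of the $e^+e^-$ annihilation ratio into these or any larger set of channels. A 1% shift requires $\Lambda\le 93\ {\rm TeV}\times\bar R^{1/4}$. In terms of the photon yield $\alpha\bar r$ of the new sector, it requires $\Lambda\le 34\ {\rm TeV}\times\bar r^{1/4}$. For $\bar R$ and $\bar r$ of order one, these limits are 2 to 10 times stronger than those from tree-level unitarity, and they constrain the threshold itself.

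### 1. Introduction

Ratios of Higgs signal rates are among the cleanest observables of a hadron collider, since the production cross section and the total width drop out of them [1]. Djouadi, Quevillon and Vega-Morales [2] argued that the "golden ratio" $D_{\gamma\gamma}=\mu_{\gamma\gamma}/\mu_{ZZ}$ could be measured to about 1%. They found that it would then be sensitive to masses of a few TeV in composite Higgs, two-doublet and supersymmetric models. These estimates are made model by model, at lowest order. They leave open how far the ratio can reach, that is, below which mass a new state must lie if a deviation is seen.

Two kinds of answer have been given since. For weakly coupled fermions or scalars in given representations, vacuum stability and the absence of Landau poles limit the size of the loop [3]. Without a model, one computes the energy at which the anomalous vertex violates tree-level unitarity [4–6]. For the $H\gamma\gamma$ coupling, Abu-Ajamieh [4] obtained $E_{\max}\simeq23.9\ {\rm TeV}/|\delta|^{1/2}$, where $\delta$ is the relative shift of the coupling. This is 338 TeV for a 1% shift of $D_{\gamma\gamma}$. Such a scale marks the failure of an approximation, and it is not by itself a bound on a mass. It also makes no use of the weakness of the photon coupling.

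In this letter we derive a bound that holds to all orders in the couplings of the new sector and applies directly to its threshold. We use the method of Meiman, Okubo and Boyd, Grinstein and Lebed [7], in which a two-point function limits a form factor. It has recently been developed into a bootstrap [8], and the S-matrix bootstrap has been applied to a different dimension-six Higgs operator [9].

The obstacle for $H\gamma\gamma$ is that $\gamma\gamma\to HH$ has a left-hand cut. We avoid it by making one photon virtual and rescaling the three final momenta by a common complex factor, an operation that Caron-Huot and Wilhelm [10] used to compute anomalous dimensions. Triboson production has been proposed as a collider probe of the same operators [11], but to our knowledge the inequality below is new. We first fix the relation between $D_{\gamma\gamma}$ and the contact interaction, then prove the inequality, and finally turn it into a mass reach.

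### 2. The $D_{\gamma\gamma}$ ratio and the contact interaction

Let $\Phi^0=(v+H+iG^0)/\sqrt2$ be the neutral component of the Higgs doublet, with $v=246.2$ GeV. Physics at a scale $\Lambda\gg v$ generates

$$
{\cal L}\supset|\Phi^0|^2\left(C_e\,F_{\mu\nu}F^{\mu\nu}+C_o\,\tilde F_{\mu\nu}F^{\mu\nu}\right),\qquad C\equiv\sqrt{C_e^2+C_o^2}. \tag{1}
$$

In the usual dimension-six basis, $C_e=c_W^2C_{\Phi B}+s_W^2C_{\Phi W}-s_Wc_WC_{\Phi WB}$. The couplings in the Lagrangian of Ref. [2] are $c_{\gamma\gamma}=4v^2C_e$ and $\tilde c_{\gamma\gamma}=4v^2C_o$.

We consider deviations that come from eq. (1), with the top and $W$ couplings kept standard. The case of modified top and $W$ couplings is treated in Ref. [5]. The Standard Model (SM) loops give $c_{\rm SM}=\alpha A/2\pi=-7.54\times10^{-3}$, with $A=-6.49$ and $\alpha=1/137.04$ [12], so that

$$
D_{\gamma\gamma}=\left(1+c_{\gamma\gamma}/c_{\rm SM}\right)^2+\left(\tilde c_{\gamma\gamma}/c_{\rm SM}\right)^2 . \tag{2}
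$$

In eq. (4) of Ref. [2], $c_{\gamma\gamma}$ has to be read in units of $c_{\rm SM}$; see also Ref. [13]. The measured ratio must also be corrected for the interference of $gg\to H\to\gamma\gamma$ with the continuum, which does not cancel and lowers the rate by 1.6% [14].

Define $\Delta=2|\sqrt{D_{\gamma\gamma}}-1|\simeq|D_{\gamma\gamma}-1|$. The triangle inequality applied to eq. (2) gives, for any CP phase,

$$
C\ \ge\ \frac{|c_{\rm SM}|\,\Delta}{8v^2}=\frac{1}{(80.2\ {\rm TeV})^2}\,\frac{\Delta}{1\%}. \tag{3}
$$

It is useful to record what tree-level unitarity gives for $\Delta=1\%$. The single channel of Ref. [4] gives 338 TeV. Coupled channels, analysed systematically in Ref. [6], lower this value somewhat. If only the hypercharge operator is present, the SU(2) singlet $s$-wave of $\Phi\Phi^\dagger\to BB$ is $a_0=C_{\Phi B}\,s/(4\sqrt2\pi)$, and $|a_0|\le\frac12$ gives 210 TeV. We will compare with both numbers.

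### 3. A dispersive bound from $\gamma^*\to\gamma HH$

We make two assumptions.

- The complete theory is local and unitary, with polynomially bounded amplitudes and spectral functions.
- SM masses and SM radiative corrections can be neglected at the scale $\Lambda\gg v$. This is the approximation in which the unitarity limits are derived. In it, $H$ and $G^0\simeq Z_L$ are massless.

Nothing is assumed about the spins, representations or couplings of the new states, or about the number of subtractions in dispersion relations.

Let $J^\mu$ be the electromagnetic current and consider

$$
M=e\,\langle\gamma(q,\epsilon')\,S(p_1)\,S(p_2),{\rm out}|\,\epsilon\cdot J(0)\,|0\rangle,\qquad S=H,\ G^0 . \tag{4}
$$

We work in the rest frame of the final state, with total energy $\omega=\sqrt s$ and real linear polarizations. The momenta are written as $q=\omega\hat q$ and $p_i=\omega\hat p_i$. The photon has direction $\mathbf n$ and energy $y\omega/2$.

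The brackets $\langle\cdots\rangle$ will denote the sum over $\epsilon'$ and the average over three-body phase space, over the three directions of $\epsilon$ and over the two species $S$. This operation does not depend on $\omega$. The Dalitz plot is flat, so $y$ is distributed as $2y\,dy$ on $[0,1]$.

Since all the final particles are neutral, eq. (1) is the only dimension-six interaction that contributes to $M$. In this frame the virtual photon has only an electric field $\mathbf E^*$. The two operators then reduce to $-4\,\mathbf E^*\!\cdot\mathbf E'$ and $\mp4\,\mathbf E^*\!\cdot\mathbf B'$, where primes refer to the real photon. Up to an overall sign,

$$
M=2Cs\,T+{\cal O}(s^2),\qquad T=y\left[\cos\theta\ \boldsymbol\epsilon\cdot\boldsymbol\epsilon'+\sin\theta\ \boldsymbol\epsilon\cdot(\mathbf n\times\boldsymbol\epsilon')\right], \tag{5}
$$

up to logarithms in the remainder, with $|\tan\theta|=|C_o/C_e|$. For any bounded weight $w(y)\ge0$, we project the exact amplitude on this structure:

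$$
\varphi(s)=\frac{\langle wTM\rangle}{2s\,\langle wT^2\rangle},\qquad\varphi(0)=C,\qquad\langle wT^2\rangle=\frac{m_w}{3},\qquad m_w=4\int_0^1\!dy\,y^3w(y). \tag{6}
$$

The value of $\langle wT^2\rangle$ follows because the polarization sum and average of $T^2$ is $\frac23y^2$.

A discontinuity of $M$ requires an on-shell intermediate state in one of the channels $s$, $(q+p_i)^2$ or $(p_1+p_2)^2$, and none of these invariants exceeds $s$. Let $\Lambda$ be any energy below which no new state appears in these channels. Then $\varphi$ is real for $0<s<\Lambda^2$, except for a phase $\eta(s)={\cal O}(s)$ due to the rescattering of SM particles through higher-dimensional operators. We keep this phase, taken to be Hölder continuous, and define

$$
I=\frac{\Lambda}{\pi}\int_0^{\Lambda^2}\!\frac{\eta(s)\,ds}{s\sqrt{\Lambda^2-s}} . \tag{7}
$$

Finally, let $R(s)$ be the one-photon annihilation cross section in units of $4\pi\alpha^2/3s$. Let $R_w(s)$ be its part due to $\gamma HH$ and $\gamma Z_LZ_L$, with each event weighted by $w(y)$. A bar denotes the geometric mean above threshold,

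$$
\ln\bar R=\int_{\Lambda^2}^\infty d\mu(s)\,\ln R(s),\qquad d\mu=\frac{\Lambda\,ds}{\pi s\sqrt{s-\Lambda^2}},\qquad\int d\mu=1 . \tag{8}
$$

Half of this measure lies below $s=2\Lambda^2$. Our main result is

$$
\boxed{\;C^2\Lambda^4\ \le\ \frac{8\pi^3\alpha}{m_w}\;e^{2I}\,\bar R_w\;} \tag{9}
$$

The proof has three steps.

*i) Positivity.* The ratio $R$ is normalized by

$$
\sum_X\int d\Phi_X\,|\langle X|\epsilon\cdot J|0\rangle|^2=\frac{sR}{6\pi},
$$

which gives $R=1$ for a massless Dirac fermion of unit charge. The massless three-body phase space has volume $s/256\pi^3$. The factor $\frac12$ for identical scalars turns the sum over $S$ into an average. Hence

$$
R_w(s)=\frac{3\,\langle w|M|^2\rangle}{512\pi^3\alpha}\ \ge\ \frac{3}{512\pi^3\alpha}\,\frac{|\langle wTM\rangle|^2}{\langle wT^2\rangle}=\frac{m_w\,s^2\,|\varphi(s)|^2}{128\pi^3\alpha}. \tag{10}
$$

The middle step is the Cauchy–Schwarz inequality. The right-hand side is the rate into the single wave $T$.

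*ii) Causality.* The out annihilation operators annihilate the vacuum. The amplitude (4) is therefore the vacuum expectation value of their triple commutator with $\epsilon\cdot J(0)$. The reduction formula in its commutator form [15] gives

$$
M(\omega)=\int d^4x\,d^4x_1\,d^4x_2\ e^{\,i\omega(\hat q\cdot x+\hat p_1\cdot x_1+\hat p_2\cdot x_2)}\,K(x,x_1,x_2). \tag{11}
$$

Here $K$ is the advanced product of the current with the three fields, acted on by their wave operators. It is real, because each commutator of Hermitian operators comes with a factor $i$. It vanishes unless $x$, $x_1$ and $x_2$ all lie in the closed forward light cone.

The vectors $\hat q$ and $\hat p_i$ are null and future directed, so the coefficient of $i\omega$ in the exponent is non-negative on the support of $K$. Moreover, the three particles stay on their mass shells for every complex $\omega$. As in the forward dispersion relation for light [15], it follows that $M$ is analytic for ${\rm Im}\,\omega>0$ and that $M(-\omega^*)=M(\omega)^*$.

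The map $s=\omega^2$ sends this half-plane onto the plane cut along the positive axis. Since $w$ and $T$ are real and independent of $\omega$, the function $\varphi(s)$ is analytic in the cut plane and obeys $\varphi(s^*)=\varphi(s)^*$. It has no left-hand cut.

The same conclusion holds graph by graph. Every invariant is a non-negative multiple of $s$, so each Feynman-parameter denominator has the form $a-bs$ with $a,b\ge0$.

*iii) The Poisson–Jensen inequality.* We remove the low-energy phase with the standard modified Omnès function [16],

$$
\Omega(s)=\exp\left[\frac{\sqrt{\Lambda^2-s}}{\pi}\int_0^{\Lambda^2}\!\frac{\eta(s')\,ds'}{\sqrt{\Lambda^2-s'}\,(s'-s)}\right]. \tag{12}
$$

This function and its inverse are bounded. It has phase $\eta$ for $0<s<\Lambda^2$ and modulus one for $s>\Lambda^2$, and $\Omega(0)=e^I$. Thus $\psi=\varphi/\Omega$ is real below $\Lambda^2$ and, by reflection, analytic outside $[\Lambda^2,\infty)$.

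The variable $z=\sqrt{1-s/\Lambda^2}$ maps this domain onto ${\rm Re}\,z>0$. The point $s=0$ goes to $z=1$. The two lips of the cut go to $z=\pm iu$, with $s=\Lambda^2(1+u^2)$ and $d\mu=2\,du/[\pi(1+u^2)]$. So $d\mu$ is the Poisson measure of the point $z=1$.

By eq. (10) and polynomial boundedness, $z^{1/2}(1+z)^{-n}\psi$ belongs to the Hardy space $H^2$ for large enough $n$. For any function in $H^2$, the logarithm of the modulus is at most the Poisson integral of its boundary values, with equality for outer functions [17]. The prefactor is outer, so

$$
\ln C-I=\ln|\psi(0)|\ \le\ \int d\mu\,\ln|\varphi(s)| . \tag{13}
$$

We also need the elementary integral

$$
\int d\mu\,\ln(u^2+a^2)=2\ln(1+a),\qquad a\ge0 . \tag{14}
$$

For $a=1$ it shows that the geometric mean of $s$ is $4\Lambda^2$. Inserting eq. (10) into eq. (13) then gives

$$
C^2e^{-2I}\le\frac{128\pi^3\alpha\,\bar R_w}{m_w\,(4\Lambda^2)^2},
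$$

which is eq. (9).

The constant cannot be lowered using these properties of the amplitude. The choice $M=2sT\varphi$ with $\varphi=4C/(1+z)^2$ has all of them, with $I=0$. It gives the constant value $R_w=m_wC^2\Lambda^4/(8\pi^3\alpha)$, so that eq. (9) becomes an equality.

### 4. Probing the heaviest new states

We now combine eqs. (3) and (9), setting $I=0$ as appropriate when SM particles scatter weakly below the threshold. The results are not very sensitive to this choice. If $\eta(s)\le\eta_0\,s/\Lambda^2$, eq. (7) gives $I\le2\eta_0/\pi$, and all the limits on $\Lambda$ increase by at most $e^{\eta_0/\pi}$. This factor is 1.10 for $\eta_0=0.3$, and 1.65 even for $\eta_0=\pi/2$.

There are three useful ways to bound the right-hand side of eq. (9).

*i) The annihilation cross section.* For $w=1$ one has $m_w=1$ and $R_w\le R$. Here $R$ may count any set of final states that contains $\gamma HH$ and $\gamma Z_LZ_L$, for instance all non-standard channels. One obtains

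$$
\Lambda\ \le\ \left(\frac{2048\,\pi^5\,\bar R}{\alpha A^2\Delta^2}\right)^{1/4}v\ =\ 93\ {\rm TeV}\times\bar R^{1/4}\left(\frac{1\%}{\Delta}\right)^{1/2}. \tag{15}
$$

This is stronger than the limit of Ref. [4] for $\bar R<170$, and stronger than the coupled-channel value of Section 2 for $\bar R<25$. For comparison, a complex scalar of unit charge contributes $\frac14$ to $R$ at high energy, and all SM quarks and leptons together contribute 8. If the shift is purely CP odd, eq. (2) requires a value of $C$ twenty times larger at $\Delta=1\%$, and 93 TeV becomes 21 TeV.

*ii) The running of $\alpha$.* In a strongly coupled sector $R(s)$ cannot be computed. One can use instead the Adler function

$$
{\cal A}(Q^2)=Q^2\int\frac{R(s)\,ds}{(s+Q^2)^2},
$$

which contributes $-{\cal A}/3\pi$ to $d\alpha^{-1}/d\ln Q^2$ and is fixed at large $Q$ by the charges of the constituents. Set $a^2=1+Q^2/\Lambda^2$. The inequality between arithmetic and geometric means, together with eq. (14), gives

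$$
{\cal A}(Q^2)\ \ge\ \int d\mu\ R\ \frac{\pi(a^2-1)\,u\,(1+u^2)}{(u^2+a^2)^2}\ \ge\ \frac{4\pi(a-1)}{(1+a)^3}\,\bar R . \tag{16}
$$

The last coefficient is largest at $a=2$, where it equals $4\pi/27$. Therefore

$$
C^2\Lambda^4\le54\pi^2\alpha\,{\cal A}(3\Lambda^2),\qquad\Lambda\le113\ {\rm TeV}\times{\cal A}^{1/4}\left(\frac{1\%}{\Delta}\right)^{1/2}. \tag{17}
$$

A shift of $D_{\gamma\gamma}$ caused by very heavy states thus forces a large contribution to the QED $\beta$ function, growing like $\Lambda^4$.

*iii) The photon yield.* Both bounds above allow the whole cross section to go into a final state with a hard photon, although emitting it costs a factor $\alpha$. To exploit this, let $\alpha\,r(s)$ be the value of $R$ when each event is weighted by the fraction of the energy carried by prompt photons. At leading order in $\alpha$, $r$ does not depend on $\alpha$, however strong the other interactions are. For a free fermion of charge $e_f$ far above threshold, the splitting function gives $r\simeq(2e_f^4/3\pi)\ln(s/m^2)$.

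Taking $w=y/2$, one has $m_w=2/5$ and $R_w\le\alpha r$, so that

$$
C\Lambda^2\le\alpha\sqrt{20\pi^3\,\bar r},\qquad\Lambda\le34\ {\rm TeV}\times\bar r^{1/4}\left(\frac{1\%}{\Delta}\right)^{1/2}. \tag{18}
$$

This bound has the same powers of $\alpha$ and of the charge as a one-loop contribution, but it does not involve the coupling of the new states to the Higgs boson. Table 1 collects the results for the three precisions considered in Ref. [2].

| Limit in TeV | $\Delta=1\%$ | $\Delta=2\%$ | $\Delta=3\%$ |
|---|---|---|---|
| Tree-level unitarity, Ref. [4] | 338 | 239 | 195 |
| Tree-level unitarity, coupled channels ($C_{\Phi B}$) | 210 | 148 | 121 |
| $\Lambda/{\cal A}^{1/4}$, eq. (17) | 113 | 80 | 65 |
| $\Lambda/\bar R^{1/4}$, eq. (15) | 93 | 66 | 54 |
| $\Lambda/\bar r^{1/4}$, eq. (18) | 34 | 24 | 20 |

*Table 1: Upper limits implied by a shift $\Delta$ of the golden ratio. The first two rows are scales of unitarity violation. The last three bound the lowest new threshold, which is twice the mass for particles produced in pairs.*

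To see how close an actual theory comes to these limits, consider an SU(2) singlet scalar $\chi$ of charge $e_\chi$ and mass $m$, with the coupling $-\lambda|\Phi|^2|\chi|^2$. The scalar loop function familiar from $H\to Z\gamma$ [12] gives, with $t=(1-y)s$,

$$
C=\frac{\alpha e_\chi^2|\lambda|}{48\pi m^2},\qquad M=2CsT\int_0^1\!d\xi\int_0^{1-\xi}\!d\zeta\ \frac{24\,\xi\zeta\,m^2}{m^2-\xi\zeta\,t-\zeta(1-\xi-\zeta)\,s}. \tag{19}
$$

Hence $\varphi$ is a positive superposition of terms $1/(1-\kappa s)$ with $0\le\kappa\le1/4m^2$, and $\Lambda=2m$. Such a function never takes values on $(-\infty,0]$ in the cut plane. Its square root therefore has a positive real part, which makes it outer [17], and eq. (13) is an equality. This renormalizable model thus saturates eq. (9) exactly at one loop, when $R_w$ is taken to be the rate into the wave $T$.

The inclusive bound (15) is less tight. At $\Delta=1\%$, eq. (19) gives $\Lambda=1.12\,e_\chi\sqrt{|\lambda|}$ TeV. Pair production gives $R=e_\chi^2\beta^3/4$ at leading order, with $\beta^2=u^2/(1+u^2)$, so that $\bar R=e_\chi^2/32$ by eq. (14).

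As an example, take $e_\chi=5$, for which the asymptotic $R$ equals that of all the non-standard particles of the minimal supersymmetric model. For $\lambda=4\pi$, near the edge of perturbation theory, the one-loop threshold is 20 TeV, while eq. (15) allows 87 TeV. For unit charge the two numbers are 4 TeV and 39 TeV.

The scope of these results should be kept in mind. They are inequalities between observables, and we have not proved an upper limit on $\bar R$ or $\bar r$ themselves. A sector with $\bar R$ in the hundreds could have its threshold near the unitarity scale. The SM running of $C$ and $\alpha$ between $M_H$ and $\Lambda$ is not included, and it enters the limits only through a square or fourth root. Finally, the bounds say what a deviation implies. A null result does not exclude light states whose contributions cancel.

### 5. Conclusions

We have replaced the model-by-model reach of the Higgs golden ratio with an inequality valid for any heavy sector that generates the $H\gamma\gamma$ contact interaction. It follows from the causality of the $\gamma^*\to\gamma HH$ amplitude and the positivity of the annihilation cross section. Its constant is optimal, and its exclusive form is saturated by a charged scalar loop.

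A 1% deviation in $D_{\gamma\gamma}$ of this origin would require a new threshold below $93\ {\rm TeV}\times\bar R^{1/4}$, and below $34\ {\rm TeV}\times\bar r^{1/4}$. Unless the new sector carries very large charges or very many charged states, this is well below the 210–340 TeV obtained from tree-level unitarity.

### References

[1] D. Zeppenfeld, R. Kinnunen, A. Nikitenko and E. Richter-Was, Phys. Rev. D62 (2000) 013009; A. Djouadi, Eur. Phys. J. C73 (2013) 2498.

[2] A. Djouadi, J. Quevillon and R. Vega-Morales, arXiv:1509.03913.

[3] N. Arkani-Hamed, K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1207.4482; K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1502.01045; A. Salvio, F. Staub, A. Strumia and A. Urbano, arXiv:1602.01460; F. Nortier, G. Rigo and P. Sesma, arXiv:2412.14237.

[4] F. Abu-Ajamieh, arXiv:2112.13529, eq. (3.4).

[5] F. Abu-Ajamieh, S. Chang, M. Chen and M. A. Luty, arXiv:2009.11293.

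[6] L. C. Bresciani, P. Paradisi and A. Sainaghi, arXiv:2603.03423 and arXiv:2611.17406.

[7] N. N. Meiman, Sov. Phys. JETP 17 (1963) 830; S. Okubo, Phys. Rev. D3 (1971) 2807; C. G. Boyd, B. Grinstein and R. F. Lebed, Phys. Rev. Lett. 74 (1995) 4603.

[8] D. Karateev, S. Kuhn and J. Penedones, arXiv:1912.08940; J. Albert, D. Kosva and L. Rastelli, arXiv:2606.19420.

[9] J. Elias Miró, A. L. Guerrieri and M. A. Gümüş, arXiv:2311.09283.

[10] S. Caron-Huot and M. Wilhelm, arXiv:1607.06448.

[11] D. Buttazzo, K. Chaudhary, R. Franceschini and A. Korajac, arXiv:2610.18703.

[12] J. Gunion, H. Haber, G. Kane and S. Dawson, *The Higgs Hunter's Guide* (1990); A. Djouadi, Phys. Rept. 457 (2008) 1 and 459 (2008) 1.

[13] A. Dedes, M. Paraskevas, J. Rosiek, K. Suxho and L. Trifyllis, arXiv:1805.00302.

[14] L. Dixon and M. S. Siu, Phys. Rev. Lett. 90 (2003) 252001; F. Buccioni and F. Devoto, arXiv:2606.05309.

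[15] M. Gell-Mann, M. L. Goldberger and W. Thirring, Phys. Rev. 95 (1954) 1612; H. Lehmann, K. Symanzik and W. Zimmermann, Nuovo Cim. 6 (1957) 319.

[16] R. Omnès, Nuovo Cim. 8 (1958) 316; I. Caprini, Eur. Phys. J. C13 (2000) 471.

[17] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).
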